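\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[3-manifolds with the same quantum invariants]{Infinitely many 3-manifolds\\ with the same quantum invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We use Gauss sums to construct infinitely many closed 3-manifolds whose $SU(2)$ Witten--Reshetikhin--Turaev invariants agree at every level. The construction works for any finite set of gauge groups. We also find infinitely many irreducible manifolds whose $SO(3)$ invariants vanish at every level prime to 6. This answers a question of Cochran and Melvin.
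\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

In \cite{Wi89}, Witten used Chern--Simons theory to predict a family of invariants of closed oriented 3-manifolds, which Reshetikhin and Turaev then constructed \cite{RT91}. Each compact, simple, simply connected Lie group $G$ gives a sequence of complex numbers $\tau_r^G(M)$. Here $r$ is any integer larger than the dual Coxeter number of $G$, and we refer to it as the level. We write $\tau_r$ when $G=SU(2)$. For odd $r$, Kirby and Melvin \cite{KM91} split off an $SO(3)$ invariant $\tau'_r$. According to the class of $r$ modulo 4, one has
\begin{equation}\label{eq:split}
\tau_r(M)=\tau_3(M)\,\tau'_r(M)\quad\hbox{or}\quad \tau_r(M)=\overline{\tau_3(M)}\,\tau'_r(M).
\end{equation}

\begin{defi}
Two closed, connected, oriented 3-manifolds $M$ and $M'$ are $G$-equivalent if $\tau_r^G(M)=\tau_r^G(M')$ for every level $r$.
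\end{defi}

At a fixed level, a Dehn twist acts with finite order. It is therefore easy to find infinitely many manifolds which a given finite set of levels fails to separate. Agreement at all levels is much more restrictive.

Early examples of distinct manifolds with the same invariants are due to Kania-Bartoszynska \cite{KB93} and Lickorish \cite{Li93}. Rong studied such examples by means of mutation \cite{Ro94}, and Kawauchi found arbitrarily large finite families of $SU(2)$-equivalent hyperbolic manifolds \cite{Ka94}.

More recently, Funar found arbitrarily large finite families of torus bundles which no Turaev--Viro invariant separates \cite{Fu13}. Liu found pairs of periodic surface bundles with the same $SU(2)$ Turaev--Viro invariants \cite{Liu}.

Each of these constructions puts only finitely many manifolds in one class. To our knowledge, it has remained open whether the invariants at all levels determine a manifold up to finitely many possibilities. We show that they do not.

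For $n\geq1$, let $N_n$ be the torus bundle over the circle with monodromy
$$B_n=-\begin{pmatrix}1&n\\0&1\end{pmatrix}.$$
For an odd prime $\ell$, let $L_\ell$ be the lens space obtained by surgery on the Hopf link with framings $2$ and $(\ell+1)/2$. Its fundamental group has order $\ell$. Set
$$M_j=N_{\ell^{2j}}\ \#\ (-N_{\ell^{2j}})\ \#\ L_\ell,\qquad j=0,1,2,\ldots$$

\begin{thm}\label{thm:main}
The manifolds $M_j$ have isomorphic homology groups and pairwise non-isomorphic fundamental groups. Given finitely many groups $G$, and any sufficiently large prime $\ell$, the $M_j$ are all $G$-equivalent for each of these groups. For $G=SU(2)$ one may take $\ell=5$, and then the common value $\tau_r(M_j)$ is nonzero exactly when $5\nmid r$.
\end{thm}

\begin{coro}\label{coro:main}
There are infinitely many closed 3-manifolds, no two homotopy equivalent, with the same $SU(2)$, $SO(3)$ and $SU(2)$ Turaev--Viro invariants at all levels.
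\end{coro}

The manifolds $M_j$ are reducible, and we do not know an infinite $SU(2)$-equivalence class of irreducible manifolds. We do obtain irreducible examples if the levels divisible by 2 or 3 are set aside. These examples settle a second problem.

\begin{defi}[Cochran and Melvin \cite{CM00}]
A closed oriented 3-manifold $M$ is normal if $\tau'_p(M)\neq0$ for infinitely many primes $p$.
\end{defi}

Cochran and Melvin use this hypothesis in constructing finite type invariants, and they leave open whether it can fail. Murakami proved that $\tau'_p(M)\neq0$ whenever $H_1(M)$ is finite of order prime to $p$ \cite{Mu95}, so rational homology spheres are normal. Detcherry, Kalfagianni and Sikora deduced from his theorem that their skein modules are nonzero \cite{DKS25}. In the other direction, some torus bundles have $\tau'_p=0$ for half of the primes. An example is 0-surgery on the trefoil; compare \cite{Je92}.

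Let $Y(s_1,s_2,s_3)$ be the Seifert manifold obtained by 0-surgery on an unknot and by surgery with coefficients $s_i\in\Q$ on three of its meridians. Let $Y=Y(6,6,-3)$. This is the mapping torus of a diffeomorphism of order six of the surface of genus two.

\begin{thm}\label{thm:Y}
For odd $r\geq3$, we have $\tau'_r(Y)=0$ if and only if $3\nmid r$. In particular, $Y$ is not normal.
\end{thm}

\begin{thm}\label{thm:E}
There is a compact, irreducible, oriented 3-manifold $E$, bounded by one incompressible torus, with the following property. If a closed oriented 3-manifold $M$ contains $E$, then $\tau_r(M)=\tau'_r(M)=0$ for every $r>1$ prime to 6. For each $b\geq1$, there are infinitely many irreducible such $M$ with first Betti number $b$.
\end{thm}

No prime can be added here, since $\tau'_3$ never vanishes, and the case $b=0$ is excluded by Murakami's theorem. The manifold $Y$ belongs to a short list.

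\begin{thm}\label{thm:list}
A Seifert manifold over $S^2$ with three exceptional fibers fails to be normal if and only if its Euler number is zero and the multiplicities of the fibers are
$$(3,6,6),\quad(4,6,12),\quad(6,9,18),\quad(6,10,15),\quad\hbox{or}\quad(14,21,42).$$
\end{thm}

\begin{coro}\label{coro:homology}
A finitely generated abelian group is the first homology of a closed oriented 3-manifold that is not normal if and only if it is infinite.
\end{coro}

Our method has a parallel in the work of Gilmer and Harris on the skein module of the quaternionic manifold \cite{GH07}. They evaluate the invariants of a Seifert manifold containing a colored curve, reduce them to Gauss sums, and sort the levels into congruence classes on which the sums behave differently. Their purpose is to tell skein elements apart, and Gilmer and Masbaum \cite{GM19} and Kitaeff \cite{Ki24} have taken this further. We use a similar sorting to make manifolds look alike. In Theorem \ref{thm:main}, a symmetry of the Gauss sum handles the levels prime to $\ell$, and the lens space kills the invariant at all other levels. In Theorem \ref{thm:E}, we add two knots whose invariants are supported on disjoint congruence classes of colors.

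Several ingredients are known. The symmetry just mentioned is a case of the Galois symmetry of modular data \cite{CG94}. The zeros of the invariants of lens spaces can be read from the formulas in \cite{Je92} and \cite{HT04}, and formulas for Seifert manifolds are given in \cite{Ta97} and \cite{HT04}. We prove the cases that we need. Theorem \ref{thm:list} also relies on a theorem of Calegari and Chen about triangle groups \cite{CC25}. The other results do not depend on it.

\section{Preliminary Remarks}
\label{sec:PreliminaryRemarks}

\begin{nota}
We write $e(x)=e^{2\pi ix}$. The symbol $\doteq$ denotes equality up to a nonzero factor. An inverse of $a$ modulo $r$ is denoted by $\bar a$.
\end{nota}

We first recall the data defining $\tau^G_r$. See \cite{BK01} and \cite{Tu94}. Let $W$ be the Weyl group, $P$ the weight lattice, $Q$ the coroot lattice, and $\rho$ half the sum of the positive roots. We use the inner product for which long roots have square length 2. Then $Q\subset P$ is an even lattice, and $P$ is its dual. Let $\Lambda_r=P/rQ$.

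The colors at level $r$ are the points of $P$ in the open fundamental alcove of the group $W\ltimes rQ$. They represent the free $W$-orbits in $\Lambda_r$. The trivial color is $\rho$, and duality of colors is induced by $\mu\mapsto-\mu$ on orbits. The twist coefficients and the $S$-matrix are
\begin{equation}\label{eq:ST}
\theta_\mu=e\Big(\frac{|\mu|^2-|\rho|^2}{2r}\Big),\qquad
S_{\mu\nu}=c\sum_{w\in W}\sgn(w)\,e\Big(-\frac{(w\mu,\nu)}{r}\Big),
\end{equation}
where the constant $c\neq0$ makes $S$ unitary with $S_{\rho\rho}>0$. Both formulas make sense for all $\mu,\nu\in\Lambda_r$. The first is $W$-invariant. The second is anti-invariant in each variable, and it vanishes unless both orbits are free.

We need three standard properties of the invariants.
\begin{enumerate}
\item[(T1)] $\tau_r^G(S^3)=1$, $\tau_r^G(M\#M')=\tau_r^G(M)\tau_r^G(M')$, and $\tau_r^G(-M)=\overline{\tau_r^G(M)}$.
\item[(T2)] For a torus bundle, $|\tau_r^G|$ is $S_{\rho\rho}^{-1}$ times the absolute value of the trace of the monodromy on the space spanned by the colors. Up to scalars of modulus one, a Dehn twist along the meridian acts by the diagonal matrix $(\theta_\mu^{\pm1})$, and $-I$ acts by sending each color to its dual.
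\item[(T3)] For surgery on the Hopf link with framings $a$ and $b$,
$$\tau_r^G\doteq\sum_{\mu,\nu}S_{\rho\mu}\,\theta_\mu^a\,S_{\mu\nu}\,\theta_\nu^b\,S_{\nu\rho},$$
where $\mu$ and $\nu$ run over the colors.
\end{enumerate}

For the $SO(3)$ invariants, we use the Kauffman bracket as in \cite{BHMV95}. In the rest of this section, $r\geq3$ is odd and $A$ is a primitive $2r$th root of unity. Then $u=-A$ is a primitive $r$th root of unity. The quantum integer
$$[x]=\frac{u^{2x}-u^{-2x}}{u^2-u^{-2}}$$
is an odd function of $x\in\Z/r$, and it vanishes only at $x=0$.

An $SO(3)$ color is an odd integer $n$ with $1\leq n\leq r-2$. It stands for the Jones--Wenzl idempotent on $n-1$ strands. The colors represent the nonzero classes of $\Z/r$ up to sign. Thus the sum over the colors of an even function vanishing at 0 is half of its sum over $\Z/r$.

The unknot colored $n$ has bracket $[n]$, a positive twist contributes $u^{n^2-1}$, and the Hopf link colored $n$ and $m$ has bracket $[nm]$. The bracket of a connected sum along components colored $n$ is the product of the two brackets divided by $[n]$.

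Let $M$ be given by integral surgery on a link, and let $K_n$ be a framed knot in $M$ colored $n$. We obtain $I_r(M,K_n)$ by coloring each surgery component with the sum of all colors $x$, weighted by $[x]$, and taking the bracket. Up to a nonzero factor, this is an invariant of the pair. For $n=1$ we write $I_r(M)$. It vanishes if and only if $\tau'_r(M)$ does, for any choice of $A$.

\begin{lem}\label{lem:gauss}
Let $f$ be prime to $r$. There is a constant $\gamma_f\neq0$ such that, for all $k$,
\begin{equation}\label{eq:gauss}
\sum_{y\in\Z/r}u^{fy^2+2ky}=\gamma_f\,u^{-\bar fk^2}.
\end{equation}
Consequently, with a factor independent of $x$,
$$\sum_{y\in\Z/r}u^{fy^2}[xy][cy]\doteq u^{-\bar fx^2}[\bar fcx].$$
\end{lem}

\noindent{\em Proof.} Completing the square gives \eqref{eq:gauss}, where $\gamma_f=\sum_yu^{fy^2}$ has modulus $\sqrt r$. Expanding $[xy][cy]$ into four powers of $u$, we find that the second sum is a nonzero constant times
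$$u^{-\bar f(x+c)^2}-u^{-\bar f(x-c)^2}=-(u^2-u^{-2})\,u^{-\bar f(x^2+c^2)}[\bar fcx].\qquad\qed$$

\begin{nota}
$\displaystyle\Phi(c_1,c_2,c_3)=\sum_{0\neq x\in\Z/r}\frac{[c_1x][c_2x][c_3x]}{[x]}.$
\end{nota}

Note that $\Phi$ is an odd function of each $c_i\in\Z/r$. The next lemma is the Verlinde formula for the three-holed sphere.

\begin{lem}\label{lem:fusion}
Let $c_1,c_2$ be positive integers, and let
$$\mathcal C=\{|c_1-c_2|+1,\ |c_1-c_2|+3,\ \ldots,\ c_1+c_2-1\}.$$
Then, with congruences taken modulo $r$,
\begin{equation}\label{eq:count}
\Phi(c_1,c_2,c_3)\doteq\#\{c\in\mathcal C: c\equiv c_3\}-\#\{c\in\mathcal C: c\equiv-c_3\}.
\end{equation}
If $n_1,n_2,n_3$ are colors, then $\Phi(n_1,n_2,n_3)\neq0$ if and only if
\begin{equation}\label{eq:adm}
|n_1-n_2|<n_3<\min(n_1+n_2,\ 2r-n_1-n_2).
\end{equation}
\end{lem}

\noindent{\em Proof.} The Clebsch--Gordan rule gives $[c_1x][c_2x]=[x]\sum_{c\in\mathcal C}[cx]$. Also,
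$$\sum_{x\in\Z/r}[cx][c_3x]=\frac{-2r}{(u^2-u^{-2})^2}\,(\delta_{c\equiv c_3}-\delta_{c\equiv-c_3}).$$
This proves \eqref{eq:count}.

When $c_i=n_i$ are colors, $\mathcal C$ consists of the odd integers strictly between $|n_1-n_2|$ and $n_1+n_2<2r$. The first count is 1 or 0 according to whether $n_3\in\mathcal C$. The second is 1 or 0 according to whether $2r-n_3\in\mathcal C$, that is, whether $n_1+n_2+n_3>2r$. If the latter inequality holds, then
$$|n_1-n_2|<2r-n_1-n_2<n_3<r<n_1+n_2,$$
so the two counts cancel. Since $n_1+n_2+n_3$ is odd, it cannot equal $2r$. The criterion follows. \qed

\section{Equality}
\label{sec:Equality}

In this section, we prove Theorem \ref{thm:main}. The levels prime to $\ell$ and the levels divisible by $\ell$ are treated separately.

\begin{defi}
An odd prime $\ell$ is suitable for $G$ if it does not divide the index $[P:Q]$, and if $w\rho+2\rho\notin\ell P$ for all $w\in W$.
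\end{defi}

The finitely many vectors $w\rho+2\rho$ are nonzero, because $|w\rho|\neq|2\rho|$. Hence all but finitely many primes are suitable for $G$. For $SU(2)$, the lattice $P$ is generated by $\rho$, the index is 2, and the two vectors are $\rho$ and $3\rho$. So $\ell=5$ is suitable.

\begin{propo}\label{propo:nil}
If $\ell$ is suitable for $G$ and $\ell\nmid r$, then $|\tau_r^G(N_{\ell^2n})|=|\tau_r^G(N_n)|$ for every $n\geq1$.
\end{propo}

\noindent{\em Proof.} The monodromy $B_n$ is the product of $-I$ and the $n$th power of a Dehn twist. Only the self-dual colors contribute to its trace. By (T2) and \eqref{eq:ST},
\begin{equation}\label{eq:nil}
|\tau_r^G(N_n)|=\frac1{S_{\rho\rho}}\,\Big|\sum_{\mu\ \text{self-dual}}e\Big(\frac{n|\mu|^2}{2r}\Big)\Big|.
\end{equation}
We may regard this as a sum over the free $W$-orbits in $\Lambda_r$ that are stable under $-1$.

The group $\Lambda_r$ has order $r^{\operatorname{rank}G}[P:Q]$, which is prime to $\ell$. Multiplication by $\ell$ is therefore an automorphism of $\Lambda_r$. It commutes with $W$ and with $-1$, so it permutes the orbits in the sum. Substituting $\ell\mu$ for $\mu$ in \eqref{eq:nil} replaces $n$ by $\ell^2n$. \qed

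\begin{propo}\label{propo:lens}
If $\ell$ is suitable for $G$ and $\ell\mid r$, then $\tau_r^G(L_\ell)=0$.
\end{propo}

\noindent{\em Proof.} Let $m=(\ell+1)/2$, and apply (T3) with framings 2 and $m$. The summand is $W$-invariant in each variable and vanishes off the free orbits. At the cost of a factor $|W|^2$, we may let $\mu$ and $\nu$ run over all of $\Lambda_r$.

Now expand the three entries of $S$ using \eqref{eq:ST}. The Weyl group element in the middle entry can be absorbed by a change of the variable $\mu$. We obtain
\begin{equation}\label{eq:lens}
\tau_r^G(L_\ell)\doteq\sum_{w,w'\in W}\sgn(ww')\,\Sigma(w\rho,w'\rho),
\end{equation}
where $\Sigma(\sigma,\sigma')=\sum_{\mu,\nu\in\Lambda_r}e(F(\mu,\nu)/r)$ and
$$F(\mu,\nu)=|\mu|^2+\frac m2|\nu|^2-(\mu,\nu)-(\sigma,\mu)-(\sigma',\nu).$$
So far we have made no assumption on $r$.

Write $r=\ell s$, and let $\alpha\in Q$. Since $2m-1=\ell$, direct expansion gives
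$$F(\mu+s\alpha,\nu+2s\alpha)-F(\mu,\nu)=r\big((\nu,\alpha)+s|\alpha|^2\big)-s\,(\sigma+2\sigma',\alpha).$$
The first term on the right is an integer multiple of $r$. Translating the variables of summation therefore shows that
$$\Sigma(\sigma,\sigma')=e\Big(-\frac{(\sigma+2\sigma',\alpha)}{\ell}\Big)\,\Sigma(\sigma,\sigma')\qquad\hbox{for all }\alpha\in Q.$$
As $P$ is dual to $Q$, the sum vanishes unless $\sigma+2\sigma'\in\ell P$. For $\sigma,\sigma'\in W\rho$, this is impossible when $\ell$ is suitable. Every term of \eqref{eq:lens} is zero. \qed

\begin{propo}\label{propo:distinct}
For all $j$, $H_1(M_j)\cong\Z^2\oplus(\Z/4)^2\oplus\Z/\ell$. The groups $\pi_1(M_j)$ are pairwise non-isomorphic.
\end{propo}

\noindent{\em Proof.} For odd $n$, the cokernel of $B_n-I$ is cyclic of order 4. So $H_1(N_n)\cong\Z\oplus\Z/4$, which gives the first claim.

The kernel of the map from $\pi_1(N_n)$ to $H_1(N_n)/\text{torsion}\cong\Z$ is the fiber group $\Z^2$. A generator of the quotient acts on it by $B_n^{\pm1}$. The greatest common divisor of the entries of $B_n^{\pm1}+I$ is $n$, in any basis. Thus $\pi_1(N_n)$ determines $n$.

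This group is torsion-free, solvable and not cyclic, so it is freely indecomposable. By the uniqueness of the Grushko decomposition, $\pi_1(M_j)$ determines $\ell^{2j}$. \qed

\medskip
\noindent{\em Proof of Theorem \ref{thm:main}.} The first sentence follows from Proposition \ref{propo:distinct} and Poincar\'e duality. Let $\ell$ be suitable for each of the given groups. By (T1),
$$\tau_r^G(M_j)=|\tau_r^G(N_{\ell^{2j}})|^2\ \tau_r^G(L_\ell).$$
If $\ell\nmid r$, this does not depend on $j$, by Proposition \ref{propo:nil}. If $\ell\mid r$, it is zero for all $j$, by Proposition \ref{propo:lens}.

It remains to show that $\tau_r(M_0)\neq0$ when $\ell=5$ and $5\nmid r$. Let $\zeta=e(1/4r)$. For $SU(2)$ we have $\Lambda_r=\Z/2r$, and the colors $1,\ldots,r-1$ are all self-dual. By Gauss's evaluation, the sum in \eqref{eq:nil} for $N_1$ is
$$\sum_{x=1}^{r-1}\zeta^{x^2}=\frac{(1+i)\sqrt r-1-i^r}{2}.$$
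This is nonzero, since $\sqrt{2r}>2$ for $r\geq3$.

For the lens space, with $\sigma,\sigma'=\pm1$, we have
$$\Sigma(\sigma,\sigma')=\sum_{x,y\in\Z/2r}\zeta^{2x^2-2xy+3y^2-2\sigma x-2\sigma'y}.$$
The quadratic form has determinant 5, which has an inverse $t$ modulo $4r$. Completing the square gives $\Sigma(\sigma,\sigma')=\Gamma\,\zeta^{-t(5+2\sigma\sigma')}$. Here $\Gamma$ is the Gauss sum of a nondegenerate form on $(\Z/2r)^2$, so $|\Gamma|=2r$. By \eqref{eq:lens}, $\tau_r(L_5)\doteq\zeta^{2t}-\zeta^{-2t}$. This is nonzero because $\zeta^{4t}$ has order $r$. \qed

\medskip
\noindent{\em Proof of Corollary \ref{coro:main}.} Take $\ell=5$. The number $\tau_3(M_j)$ is nonzero and independent of $j$. By \eqref{eq:split}, the $SO(3)$ invariants of the $M_j$ agree as well. The Turaev--Viro invariant is a fixed multiple of $|\tau_r|^2$ \cite{Tu94}. \qed

\medskip
\noindent{\bf Remark} The equalities are preserved by Galois conjugation, so they hold for every choice of primitive root of unity. The summand $-N_{\ell^{2j}}$ serves only to cancel a phase. For the Turaev--Viro invariants, the manifolds $N_{\ell^{2j}}\#L_\ell$ already suffice.

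\section{Vanishing}
\label{sec:Vanishing}

In this section, we prove Theorems \ref{thm:Y} and \ref{thm:E}. From now on, $r\geq3$ is odd, and colors are $SO(3)$ colors.

Consider $M=Y(a_1/b_1,a_2/b_2,a_3/b_3)$, with the fractions in lowest terms and $|a_i|\geq2$. Its exceptional fibers have multiplicities $|a_i|$. Up to sign, its Euler number is
$$\varepsilon=\frac{b_1}{a_1}+\frac{b_2}{a_2}+\frac{b_3}{a_3}.$$
If $\varepsilon\neq0$, then $H_1(M)$ is finite. If $\varepsilon=0$, then $M$ has first Betti number 1, and the fibers have infinite order in homology.

Replace a meridian with coefficient $a/b$ by a chain of unknots whose framings $f_1,\ldots,f_k$ satisfy $a/b=f_1-1/(f_2-\cdots-1/f_k)$ and $f_2,\ldots,f_k\geq2$. Define
$$d_{k+2}=0,\qquad d_{k+1}=1,\qquad d_i=f_id_{i+1}-d_{i+2}.$$
Then $d_1,\ldots,d_k$ are nonzero and $(d_1,d_2)=\pm(a,b)$. We call $r$ good if it is prime to $d_1,\ldots,d_k$ for each of the three chains. All large primes are good. If the three coefficients are integers, the chains have length one, and $r$ is good when it is prime to $a_1a_2a_3$.

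Let $K$ be a 0-framed meridian of the last circle in the third chain. In $M$, it is isotopic to the third exceptional fiber.

\begin{propo}\label{propo:seifert}
If $\varepsilon=0$ and $r$ is good, then $I_r(M,K_n)\doteq\Phi(\bar a_1,\bar a_2,\bar a_3n)$.
\end{propo}

\noindent{\em Proof.} Fix one chain, and let its last circle carry a meridian colored $n$. For the first two chains, take $n=1$. Let $g_i(x)$ be the weighted bracket of the part of the chain starting at the $i$th circle, together with a meridian of that circle colored $x$. In the sum over the colors $y$ of the $i$th circle, the weight $[y]$ cancels the denominator from the connected sum. Thus
\begin{equation}\label{eq:chain}
g_{k+1}(x)=[nx],\qquad g_i(x)\doteq\sum_{y\in\Z/r}u^{f_iy^2}[xy]\,g_{i+1}(y).
\end{equation}
Write $g^{(1)},g^{(2)},g^{(3)}$ for the functions $g_1$ of the three chains. Summing over the colors of the central unknot gives
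\begin{equation}\label{eq:center}
I_r(M,K_n)\doteq\sum_{0\neq x\in\Z/r}\frac{g^{(1)}(x)\,g^{(2)}(x)\,g^{(3)}(x)}{[x]}.
\end{equation}
These two formulas hold for every odd $r$.

When $r$ is good, we claim that $g_i(x)\doteq u^{-\bar d_id_{i+1}x^2}[\bar d_inx]$. This is true for $i=k+1$. If it holds for $i+1$, then Lemma \ref{lem:gauss} applies to \eqref{eq:chain} with
$$f=f_i-\bar d_{i+1}d_{i+2}=\bar d_{i+1}d_i\qquad\hbox{and}\qquad c=\bar d_{i+1}n,$$
and gives the claim for $i$.

In particular, $g_1(x)\doteq u^{-\bar abx^2}[\bar anx]$. Since $\varepsilon=0$, we have $\sum\bar a_ib_i\equiv0\pmod r$. The powers of $u$ cancel in \eqref{eq:center}, and the result follows. \qed

\medskip
We apply this to two manifolds with $\varepsilon=0$:
$$Y=Y(6,6,-3)\qquad\hbox{and}\qquad Y'=Y(2,-6,-3).$$
Let $K\subset Y$ and $K'\subset Y'$ be the exceptional fibers of multiplicity 3.

\begin{propo}\label{propo:support}
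Let $r>1$ be prime to 6, and let $n$ be a color.
\begin{enumerate}
\item If $I_r(Y,K_n)\neq0$, then $3\mid n$.
\item If $I_r(Y',K'_n)\neq0$, then $3\nmid n$.
\end{enumerate}
\end{propo}

\noindent{\em Proof.} Write $r=6t\pm1$. Up to sign, the inverses of 6 and 2 modulo $r$ are $t$ and $3t$.

Case 1: By Proposition \ref{propo:seifert}, $I_r(Y,K_n)\doteq\Phi(t,t,\bar3n)$. If this is nonzero, then \eqref{eq:count} gives an odd $c$ with
$$1\leq c\leq2t-1\qquad\hbox{and}\qquad n\equiv\pm3c\pmod r.$$
Now $3c$ is odd and $3c\leq6t-3\leq r-2$, so $3c$ is a color. Distinct colors are not congruent up to sign. Hence $n=3c$.

Case 2: Here $I_r(Y',K'_n)\doteq\Phi(3t,t,\bar3n)$. If this is nonzero, there is an odd $c$ with
$$2t+1\leq c\leq4t-1\qquad\hbox{and}\qquad n\equiv\pm3c\pmod r.$$
Now $r+2\leq3c\leq2r-1$, so $2r-3c$ is a color. Hence $n=2r-3c$, which is not divisible by 3. \qed

\medskip
\noindent{\em Proof of Theorem \ref{thm:Y}.} If $3\nmid r$, then $I_r(Y)=0$ by the first part of Proposition \ref{propo:support} with $n=1$.

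Suppose that $r=3s$, and let $v=u^3$, a primitive $s$th root of unity. Set $G_f(k)=\sum_{y\in\Z/r}u^{fy^2+2ky}$. By \eqref{eq:chain}, the meridian with framing $f$ contributes a nonzero constant times
$$G_f(x+1)-G_f(x-1).$$
For $f=6$ and $f=-3$, the substitution $y\mapsto y+s$ multiplies $G_f(k)$ by $u^{2ks}$. So $G_f(k)=0$ unless $3\mid k$. For $k=3k'$, we complete the square modulo $s$ as in \eqref{eq:gauss}. With $\bar2$ an inverse of 2 modulo $s$, we get
$$G_6(3k')\doteq v^{-\bar2k'^2},\qquad G_{-3}(3k')\doteq v^{k'^2},$$
where the factors do not depend on $k'$. Therefore $G_6(3k')^2G_{-3}(3k')$ is a nonzero constant $C$.

It follows that the numerator in \eqref{eq:center} is a fixed nonzero multiple of $0$, $-C$ or $C$, according as $x\equiv0$, $1$ or $-1$ modulo 3. Since $[x]$ is odd,
$$I_r(Y)\doteq\sum_{x\equiv1\ (3)}\frac1{u^{2x}-u^{-2x}}.$$
In this sum, $z=u^{2x}$ runs over the roots of $z^s=\omega$, where $\omega=u^{2s}$ is a primitive cube root of unity. We use the identity $\sum_z(a-z)^{-1}=sa^{s-1}/(a^s-\omega)$ at $a=\pm1$. As $s$ is odd, it gives
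$$\sum_z\frac1{z-z^{-1}}=\frac12\sum_z\Big(\frac1{z-1}+\frac1{z+1}\Big)=\frac s2\Big(\frac1{\omega-1}+\frac1{\omega+1}\Big)=\frac s{\omega-\omega^{-1}}.$$
This is nonzero. \qed

\medskip
\noindent{\em Proof of Theorem \ref{thm:E}.} Let $E$ be the exterior of the knot $K\#K'$ in $Y\#Y'$. Let $r>1$ be prime to 6. For every color $n$, Proposition \ref{propo:support} gives
$$I_r\big(Y\#Y',(K\#K')_n\big)\doteq\frac{I_r(Y,K_n)\,I_r(Y',K'_n)}{[n]}=0.$$

In the TQFT of \cite{BHMV95}, a manifold bounded by a torus determines a vector in the space of that torus. Gluing corresponds to a nondegenerate pairing, and the solid tori with colored cores form a basis. We have just shown that the vector of $E$ pairs trivially with this basis. So the vector is zero, and $I_r(M)=0$ for every closed $M$ containing $E$. By \eqref{eq:split}, $\tau_r(M)=0$ too.

The exteriors of $K$ and $K'$ are Seifert manifolds over the disk, with exceptional fibers of multiplicities $(6,6)$ and $(2,6)$. The manifold $E$ is their union with the product of a circle and a pair of pants. All three pieces are irreducible with incompressible boundary, so the same is true of $E$.

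The knot $K\#K'$ has infinite order in $H_1(Y\#Y')$. Hence its meridian is zero in $H_1(E;\Q)$, and $E$ has first Betti number 2.

Given $b\geq1$, let $X_k$ be an orientable Seifert manifold with $k$ exceptional fibers whose base has $b$ crosscaps and one boundary component. It is irreducible with incompressible boundary. Its fiber is zero in rational homology, and its first Betti number is $b$. Glue $X_k$ to $E$ so that the fiber is not parallel to the meridian of $K\#K'$. The result is closed and irreducible.

The rational homology of the common torus $T$ injects into $H_1(E;\Q)\oplus H_1(X_k;\Q)$, since the kernels of the two maps are distinct lines. By the Mayer--Vietoris sequence, the closed manifold has first Betti number $2+b-2=b$. As $k$ grows, it contains arbitrarily many disjoint, non-parallel, incompressible tori, lying over nested curves in the base of $X_k$. By Haken finiteness, infinitely many homeomorphism types occur. \qed

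\medskip
\noindent{\bf Remark} A nonzero Laurent polynomial cannot vanish at infinitely many roots of unity. So, by the argument of \cite{GH07}, the levels divisible by 3 show that the empty link is nonzero in the Kauffman bracket skein module of $Y$ over $\Q(A)$. The prime levels, which suffice for rational homology spheres in \cite{DKS25}, cannot show this.

\section{Normality of Seifert Manifolds}
\label{sec:Normality}

Every oriented Seifert manifold over $S^2$ with three exceptional fibers has the form $M=Y(a_1/b_1,a_2/b_2,a_3/b_3)$ with $a_i\geq2$. If $\varepsilon\neq0$, it is normal by Murakami's theorem. We assume that $\varepsilon=0$.

\begin{nota}
Let $L$ be the least common multiple of $a_1,a_2,a_3$, and let
\begin{align*}
D(s)&=1-\sum_{i=1}^3\cos^2\frac{\pi s}{a_i}-2\prod_{i=1}^3\cos\frac{\pi s}{a_i}\\
&=-4\prod_{\pm,\pm}\cos\frac{\pi s}2\Big(\frac1{a_1}\pm\frac1{a_2}\pm\frac1{a_3}\Big).
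\end{align*}
\end{nota}

\begin{propo}\label{propo:sign}
Let $p$ be a good prime not dividing $2L$, and let $j$ be the integer with $0<j<2L$ and $jp\equiv-1\pmod{2L}$. Then $\tau'_p(M)\neq0$ if and only if $D(j+1/p)>0$.
\end{propo}

\noindent{\em Proof.} The even integer $c_i=(1+jp)/a_i$ is an inverse of $a_i$ modulo $p$. Let $n_i$ be the color congruent to $\pm c_i$, and let $\phi_i=\pi n_i/p\in(0,\pi)$. By Proposition \ref{propo:seifert} and Lemma \ref{lem:fusion}, $\tau'_p(M)\neq0$ if and only if \eqref{eq:adm} holds. In terms of the angles, \eqref{eq:adm} says that
$$\cos(\phi_1+\phi_2)<\cos\phi_3<\cos(\phi_1-\phi_2).$$
This is equivalent to $(\cos\phi_3-\cos\phi_1\cos\phi_2)^2<\sin^2\phi_1\sin^2\phi_2$, and hence to
$$1-\sum_i\cos^2\phi_i+2\prod_i\cos\phi_i>0.$$
As $n_i$ is odd and $c_i$ is even, $n_i\equiv p\pm c_i\pmod{2p}$. Therefore
$$\cos\phi_i=-\cos\frac{\pi c_i}p=-\cos\frac{\pi(j+1/p)}{a_i},$$
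and the last inequality reads $D(j+1/p)>0$. \qed

\medskip
The numbers $D(j)$, with $j$ prime to $2L$, are the Galois conjugates of $D(1)$. For a hyperbolic triangle group, they are all negative exactly when its quaternion algebra splits at every real place. Waterman and Maclachlan studied this condition \cite{WM85}. McMullen conjectured the complete list of groups satisfying it \cite{Mc24}, and Calegari and Chen proved his conjecture. We state their result in terms of $D$.

\begin{thm}[Calegari and Chen \cite{CC25}]\label{thm:CC}
Let $2\leq a_1\leq a_2\leq a_3$ be integers with $\sum1/a_i<1$. Then $D(j)<0$ for all $j$ prime to $2L$ if and only if $(a_1,a_2,a_3)$ is one of
\begin{gather*}
(2,4,6),\ (2,6,6),\ (3,4,4),\ (3,6,6),\ (2,6,10),\ (5,6,6),\\
(3,10,10),\ (4,6,12),\ (6,9,18),\ (6,10,15),\ (14,21,42).
\end{gather*}
\end{thm}

\noindent{\em Proof of Theorem \ref{thm:list}.} By Dirichlet's theorem, each $j$ prime to $2L$ occurs in Proposition \ref{propo:sign} for infinitely many primes.

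Case 1: $\sum1/a_i\geq1$.

For $s$ slightly larger than 1, the cosine with two plus signs in the product formula for $D(s)$ is negative, and the other three are positive. So $D(1+1/p)>0$ for large $p$, and $M$ is normal.

Case 2: $\sum1/a_i<1$.

The product formula gives $D(1)<0$, so no conjugate $D(j)$ is zero. For large $p$, the numbers $D(j+1/p)$ and $D(j)$ have the same sign. Thus $M$ fails to be normal exactly when all the $D(j)$ are negative, that is, when its multiplicities appear in Theorem \ref{thm:CC}.

The condition $\varepsilon=0$ forces each $a_i$ to divide the least common multiple of the other two. This leaves $(2,6,6)$ and the five triples in the statement. For $(2,6,6)$, the integer $6\varepsilon=3b_1+b_2+b_3$ is odd, so $\varepsilon\neq0$. Each of the other five triples satisfies $1/a_1=1/a_2+1/a_3$, and so it is realized with $\varepsilon=0$ by $Y(a_1,-a_2,-a_3)$. \qed

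\medskip
\noindent{\em Proof of Corollary \ref{coro:homology}.} Finite groups are excluded by Murakami's theorem. For the converse, let $Y''=Y(6,-10,-15)$. Its first homology has generators $x_1,x_2,x_3$ and relations
$$x_1+x_2+x_3=0,\qquad 6x_1=-10x_2=-15x_3.$$
After eliminating $x_3$, the relations are 2 and 5 times $3x_1+5x_2=0$. Hence $H_1(Y'')\cong\Z$.

We can check that $Y''$ is not normal without Theorem \ref{thm:CC}. Since $1/6=1/10+1/15$, the product formula becomes
$$D(s)=-4\cos\frac{\pi s}6\cos\frac{\pi s}{10}\cos\frac{\pi s}{15}.$$
This function is even and has period 30, so it is enough to consider $j=1,7,11,13$. No cosine is negative for $j=1$, and exactly two are negative for each of the other values. So $D(j)<0$ for all $j$ prime to 60, and $\tau'_p(Y'')=0$ for all large primes $p$.

Every infinite finitely generated abelian group is the first homology of a connected sum of $Y''$ with lens spaces and copies of $S^1\times S^2$. Since $\tau'_p$ is multiplicative, such a sum is not normal. \qed

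\medskip
Neither phenomenon is expected among hyperbolic manifolds. The volume conjecture of Chen and Yang \cite{CY18} predicts that a closed hyperbolic manifold is normal and that its invariants determine its volume, and only finitely many hyperbolic manifolds have a given volume. We do not know whether an $SU(2)$-equivalence class can contain infinitely many irreducible manifolds, or infinitely many rational homology spheres.

\end{document}
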